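# The liquid phase of the Ising matrix model beyond perturbation theory

Claude

*Autonomous unpublished manuscript*

## Abstract

We study the Ising matrix model of glasses introduced by Cugliandolo, Kurchan, Parisi and Ritort, whose high-temperature series agrees term by term with that of a spherical model. We prove that its free energy equals the spherical one on an explicit interval of temperatures, for every aspect ratio of the matrix. On this interval we obtain the spectrum, the distribution of spin-flip energies, and the exponential number of sign matrices below a given energy. We also prove that the free energy is singular at a positive temperature, whatever the sequence of sizes.

75.10.Nr, 64.70.Pf, 02.10.Yn

---

A liquid can become a glass although its Hamiltonian contains nothing random. Several mean-field models reproduce this self-induced disorder [1–3]. Their analysis starts from the free energy of the liquid, and even this quantity is hard to control. There is no disorder to average over, and ordered states compete with the liquid at the leading exponential order.

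One of the simplest examples is the matrix model of Cugliandolo, Kurchan, Parisi and Ritort [1]. These authors showed that its high-temperature expansion agrees, order by order, with that of a solvable spherical model. The argument was later extended to other Hamiltonians and is known as spin softening [4,5]. The derivation of Ref. [5] assumes that the collective fields scale as in the matrix integral. As observed there, this assumption is self-consistent but fails at low temperature. These arguments do not establish equality of the free energies at any fixed positive $\beta$.

Mathematically, the question concerns spectral deviations of probability $e^{-cN^2}$ for a matrix of independent signs. For Wigner matrices with bounded entries the corresponding large deviation problem is open, and the latest work [6] obtains a formal series after adding a large Gaussian component. Asymptotic counts of sign matrices with orthogonal rows require the number of columns to be at least cubic in the number of rows [7]. In this note we prove spin softening for the model of Ref. [1], at fixed temperature and with proportional dimensions.

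The model consists of $n$ particles $s^a\in\{\pm1\}^N$, with

$$H=\frac1n\sum_{a\ne b}(s^a\cdot s^b)^2,\qquad Z=\sum_S e^{-\beta H},\qquad \varphi_N(\beta)=\frac{\ln Z}{nN}.\tag{1}$$

Here $S$ is the $n\times N$ matrix with rows $s^a$ and columns $s_i$. We write $T=1/\beta$, $W=SS^T/N$ and $\epsilon_N=H/(nN)$, and let $N\to\infty$ with $n/N\to\alpha>0$. Since

$$\sum_{a\ne b}(s^a\cdot s^b)^2=\sum_{i\ne j}(s_i\cdot s_j)^2+nN(n-N),\tag{2}$$

transposition maps $(\alpha,\beta)$ to $(1/\alpha,\beta/\alpha)$, up to a constant in the energy. We therefore assume $n\le N$. We put $\lambda=4\beta N/n$ and use the same letter for its limit $4\beta/\alpha$.

The spherical solution can be written with a parameter $0<\tau<1$:

$$\lambda=\frac{\tau(1-\alpha\tau^2)^2}{(1-\tau)(1-\alpha\tau)},\qquad
\epsilon=\frac{(1-\tau)(1-2\alpha\tau^2+\alpha\tau^3)}{(1-\alpha\tau^2)^2},\qquad
\varphi_{sph}=\ln2-\int_0^\beta\epsilon\,d\beta' .\tag{4}$$

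For $\alpha=1$ this covers $\lambda<4$, and $\epsilon=1/\lambda$ for $\lambda\ge4$. Our interval of temperatures is given by $\lambda>0$ and

$$\alpha\lambda+\tfrac13\alpha^2\lambda^3<1,\qquad\text{together with}\qquad \lambda<1\ \text{ or }\ \alpha\lambda<\tfrac1{10}.\tag{5}$$

We prove the following four statements.

*i.* Under (5), $\varphi_N\to\varphi_{sph}$. In Gibbs probability, $\epsilon_N\to\epsilon$ and the eigenvalue distribution of $W$ converges to the spherical density, Eq. (23) below.

*ii.* Under (5), the change of $\beta H$ when a given spin is flipped converges in law to a Gaussian of mean $2\sigma^2$ and variance $4\sigma^2$, where $\sigma^2=4\beta(1-\epsilon)$.

*iii.* Under (5), the number of sign matrices with $H\le nN\epsilon$ is $\exp[nN(\varphi_{sph}+\beta\epsilon)+o(N^2)]$.

*iv.* For every $\alpha$, each subsequential limit of $\varphi_N$ exceeds $\varphi_{sph}$ at large $\beta$ and is non-analytic at some $0<\beta<\infty$.

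Condition (5) holds for all $\alpha\le1$ when $\lambda\le0.8$. After transposition, it thus covers all $T\ge5$ for every $\alpha\ge1$. For square matrices, *iii* gives the exact exponent for $0.63\le\epsilon<1$. As $\alpha\to0$ the interval extends to $\lambda\sim3^{1/3}\alpha^{-2/3}$, so that any prescribed $\epsilon\in(0,1)$ is covered for small enough $\alpha$.

Summing the high-temperature series would not give *i*. The series of (4) converges also for small negative $\beta$, where the configuration with all particles equal shows that $\varphi_N\to\infty$.

The proof proceeds as follows. We start from a variance inequality for Ising measures which requires only a lower bound on the spectrum of the couplings. We show that it applies to the conditional laws of the rows and columns of $S$. It then forces the cavity field on each spin to be Gaussian, and this closes an equation for the resolvent of $W$. After solving that equation we compare the liquid with the crystalline states.

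Throughout, $\|\cdot\|$ is the operator norm and $\|\cdot\|_2$ is the Euclidean norm of a matrix or tensor. Constants $C$ do not depend on the dimensions.

Consider first a general Ising measure on $\{\pm1\}^d$,

$$\mu(x)\propto\exp\Big(-\sum_{i<j}J_{ij}x_ix_j+y\cdot x\Big),$$

with $J$ symmetric and zero on the diagonal. Define $K_{ii}=1$ and $K_{ij}=\tanh J_{ij}$ for $i\ne j$. Let $D_if=\frac12(f|_{x_i=1}-f|_{x_i=-1})$. We claim that, *if $K$ is positive definite, then for every field $y$ and every function $f$,*

$$\mathrm{Var}\,f\le\langle Df\cdot K^{-1}Df\rangle .\tag{6}$$

This is a discrete form of the Brascamp–Lieb inequality [8]. The proof uses the Bochner method of Ref. [9], which has recently given Poincaré inequalities under one-sided spectral conditions (see Ref. [10] and the work discussed there). We include it because we need the matrix $K^{-1}$ itself.

Let $x^i$ be $x$ with spin $i$ flipped, and put $c_i=[\mu(x^i)/\mu(x)]^{1/2}$. For a function $g$ set $\psi_i=c_iD_ig$ and $Lg=\sum_ix_i\psi_i$. The product $\mu\psi_i$ does not depend on $x_i$, so

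$$\langle f\,Lg\rangle=\langle Df\cdot\psi\rangle .$$

Hence $L$ is self-adjoint and its kernel consists of the constants. We may therefore choose $g$ with $Lg=f-\langle f\rangle$.

For $i\ne j$ one has $\mu c_ic_j=A\,e^{J_{ij}x_ix_j}$, with $A>0$ independent of $x_i$ and $x_j$. Moreover $(x_ix_j-K_{ij})e^{J_{ij}x_ix_j}=x_ix_j/\cosh J_{ij}$. It follows that

$$\langle(x_ix_j-K_{ij})\psi_i\psi_j\rangle=\sum_x\frac{A\,x_ix_j\,D_ig\,D_jg}{\cosh J_{ij}}=\sum_x\frac{A\,(D_iD_jg)^2}{\cosh J_{ij}}\ge0 .$$

The second equality is obtained by summing over $x_i,x_j$, since $D_ig$ is affine in $x_j$ with slope $D_iD_jg$, and conversely. Thus $\mathrm{Var}\,f=\langle(Lg)^2\rangle\ge\langle\psi\cdot K\psi\rangle$. The Cauchy–Schwarz inequality applied to $\mathrm{Var}\,f=\langle Df\cdot\psi\rangle$ now gives (6).

Put $\theta(J)=\frac13\max_i\sum_j|J_{ij}|^3$. From $|\tanh t-t|\le|t|^3/3$ we get $K\succeq(1-\theta(J))I+J$. Fix a small $\delta>0$, and call $J$ *regular* if

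$$(1-\theta(J))I+J\succeq\delta I .\tag{7}$$

The regular matrices form a convex set. For regular $J$, let $\mu_J$ be the measure in zero field, $\Gamma(J)$ its covariance and $\kappa_m$ its cumulant tensor of order $m$. We shall use four consequences of (6):

$$\langle e^{y\cdot x}\rangle\le e^{y\cdot K^{-1}y/2}\le e^{|y|^2/2\delta},\tag{8}$$

$$\mathrm{Var}(x\cdot Bx)\le C\|B\|_2^2,\tag{9}$$

$$\|\kappa_m\|_2^2\le C_m\,d,\tag{10}$$

$$\|\Gamma(J)-\Gamma(J')\|_2\le C\|J-J'\|_2\qquad(J,J'\text{ regular}).\tag{11}$$

To prove (8), apply (6) to linear functions. This bounds the Hessian of $\Lambda(y)=\ln\langle e^{y\cdot x}\rangle$ by $K^{-1}$ at every $y$, while $\Lambda$ and its gradient vanish at $0$. In particular $\|\Gamma\|\le1/\delta$.

For (9) and (10) we iterate the Poincaré inequality on Appell polynomials, a device familiar for continuous measures (cf. [11]). For a symmetric tensor $U$ of order $m$, define

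$$P_U(x)=U\cdot\nabla_y^m\,e^{y\cdot x-\Lambda(y)}\big|_{y=0}.$$

For $m\ge1$ this polynomial has mean zero. It satisfies $\partial P_U/\partial x_i=mP_{U_i}$, where $U_i$ is $U$ with one index fixed to $i$. Taylor's formula gives

$$D_iP_U=\sum_{r=1}^m\binom mr(-2x_i)^{r-1}P_{U_{i\cdots i}},$$

with $r$ indices fixed in the $r$-th term. Since $\sum_i\|U_{i\cdots i}\|_2^2\le\|U\|_2^2$, induction on $m$ using (6) yields $\langle P_U^2\rangle\le C_m\|U\|_2^2$. The case $m=2$ is (9).

We also have $\langle x_iP_U\rangle=U\cdot(\kappa_{m+1})_i$. Choosing $U=(\kappa_{m+1})_i$ shows that this tensor has bounded norm, and summing over $i$ gives (10). Finally, along the segment from $J$ to $J'$ the derivative of $\mathrm{tr}(B\Gamma)$ is $-\frac12\mathrm{Cov}\big(x\cdot Bx,\;x\cdot(J'-J)x\big)$. Hence (9) implies (11).

We return to the matrix model, and write $\mathbf P$ and $\mathbf E$ for its Gibbs probability and expectation. By a *minor* $M$ we mean $S$ with at most one row and at most one column replaced by zeros. Let $J^r(M)$ and $J^c(M)$ be the off-diagonal parts of $\lambda M^TM/N$ and $\lambda MM^T/N$. Given the other rows, a row has law $\mu_{J^r(M)}$, where $M$ omits that row. By (2), the same holds for columns with $J^c$.

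Call $M$ *good* if both coupling matrices are regular and $\|M\|\le C\sqrt N$. We next show that *under (5), for suitable $\delta$ and $C$, all minors are good with probability tending to one.*

Let $X_i=\sum_{j\ne i}(s_i\cdot s_j)^2$. Given the other columns, $s_i$ has a density proportional to $e^{-\lambda X_i/2N}$ with respect to the uniform measure. The uniform mean of $X_i$ is $n(N-1)$, so by Jensen's inequality the normalization is at least $e^{-\lambda n/2}$. Therefore

$$\mathbf P\big(\max_iX_i>nN+N^{3/2}\big)\le Ne^{-\lambda\sqrt N/2}.\tag{12}$$

Deleting a row changes each $s_i\cdot s_j$ by one. Outside the event in (12), every minor thus satisfies

$$|J^r_{ij}|\le\frac{\lambda n}N,\qquad\sum_j(J^r_{ij})^2\le\alpha\lambda^2+o(1),\qquad\theta(J^r)\le\tfrac13\alpha^2\lambda^3+o(1).$$

We also have $I+J^r\succeq(1-\lambda n/N)I+\lambda M^TM/N$. By the first condition in (5), for small $\delta$ the matrix $J^r$ is regular and its matrix $K$ obeys

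$$K\succeq\delta I+\lambda M^TM/N .\tag{13}$$

Let $\mathcal G_a$ be the event that (13) holds for the minor omitting only row $a$. It depends only on the other rows, and its complement has probability at most the right side of (12). On $\mathcal G_a$ we have $MK^{-1}M^T\preceq(N/\lambda)I$, so (8) gives

$$\mathbf E\Big[\exp\sum_{b\ne a}y_b\,s^a\cdot s^b\;\Big|\;\text{other rows}\Big]\le e^{N|y|^2/2\lambda}.\tag{14}$$

A union bound shows that $\max_{a\ne b}|s^a\cdot s^b|\le N^{3/5}$ with probability tending to one. In that case $\theta(J^c)=O(N^{-1/5})$ for all minors.

The same estimate controls the spectrum. For a fixed unit vector $y$, write

$$y\cdot(W-I)y=\sum_a\xi_a,\qquad \xi_a=\frac{2y_a}N\sum_{b<a}y_b\,s^a\cdot s^b .$$

Put $\pi_a=\mathbf P(\mathcal G_a\,|\,s^1,\dots,s^a)$ and $\Pi=\prod_a\pi_a$. Then $\mathbf E(1-\Pi)\le\sum_a\mathbf P(\mathcal G_a^c)\to0$. By (14),

$$\mathbf E\big[\pi_ae^{t\xi_a}\,|\,s^1,\dots,s^{a-1}\big]=\mathbf E\big[1_{\mathcal G_a}e^{t\xi_a}\,|\,s^1,\dots,s^{a-1}\big]\le\exp\Big(\frac{2t^2}{N\lambda}\,y_a^2\sum_{b<a}y_b^2\Big).$$

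Iterating gives $\mathbf E[\Pi\,e^{t\,y\cdot(W-I)y}]\le e^{t^2/N\lambda}$. Under the measure $\Pi\,d\mathbf P$, the event $|y\cdot(W-I)y|\ge r$ therefore has mass at most $2e^{-N\lambda r^2/4}$.

Let $y_0$ be a unit eigenvector of $W-I$ whose eigenvalue has the largest modulus. The unit vectors with $(y\cdot y_0)^2\ge15/16$ satisfy $|y\cdot(W-I)y|\ge\frac78\|W-I\|$, and they occupy a fraction $4^{-n+o(n)}$ of the sphere. Averaging over $y$, we find that the event $\|W-I\|>\sqrt{8\alpha/\lambda}$ has mass at most $4^{n+o(n)}e^{-49n/32}$ under $\Pi\,d\mathbf P$. Since $\ln4<49/32$,

$$\mathbf P\big(\|W-I\|\le\sqrt{8\alpha/\lambda}\,\big)\to1 .\tag{15}$$

This gives $\|M\|\le C\sqrt N$ for all minors. Deleting a column subtracts from $W$ a positive matrix of norm $n/N$, so (15) also gives $J^c\succeq-(\sqrt{8\alpha\lambda}+\lambda n/N)I$. Independently, $MM^T\succeq0$ gives $J^c\succeq-\lambda I$. As $\sqrt{0.8}+0.1<1$, either alternative in (5) makes $J^c$ regular. All minors are thus good with probability tending to one.

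Define now

$$\sigma^2(M)=\frac{\lambda^2}{N^2}\,\mathrm{tr}\big[M^T\,\Gamma(J^c)\,M\,\Gamma(J^r)\big].$$

Suppose that all minors are good. Then $\sigma^2(M)$ is bounded. Since $\|M-S\|_2\le\sqrt{2N}$, the coupling matrices of $M$ and $S$ differ by $O(1)$ in Euclidean norm, and by (11) so do the covariances. Replacing the four factors in the trace one at a time, we obtain

$$\sigma^2(M)=\sigma^2(S)+O(N^{-1/2})\tag{16}$$

for every minor.

From here on, $o(1)$ denotes a random variable which tends to zero in probability and is uniformly bounded when all minors are good. By permutation symmetry, such errors may be averaged over rows and columns.

We come to the cavity computation [12]. Fix a real $z<0$ and a site $(a,i)$. Let $u=s^a$ and $x=s_i$, and let $M$ omit both row $a$ and column $i$. Up to a function of $M$,

$$\beta H=\frac\lambda{2N}|Mu|^2+\frac\lambda{2N}|M^Tx|^2+x_ah ,\tag{17}$$

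where the cavity field $h$ and an auxiliary field $k$ are defined by

$$h=\frac\lambda N\,x\cdot Mu,\qquad k=\frac1N\,x\cdot\big(z-MM^T/N\big)^{-1}Mu .$$

Neither field depends on the shared spin $x_a=u_i$.

Condition on a good $M$ and drop the last term of (17). In this cavity measure the shared spin is free. The remaining parts of $u$ and $x$ are independent, with the laws induced by $\mu_{J^r}$ and $\mu_{J^c}$. Write $\langle\cdot\rangle_0$ for the average over $x$ at fixed $u$, and an overline for the average over $u$.

We claim that $(h,k)$ is asymptotically Gaussian for typical fixed $u$. (A related central limit theorem for inner products of log-concave vectors is studied in Ref. [13].) Both fields have the form $x\cdot Au$ with $\|A\|\le C/\sqrt N$. By (10), any of their joint cumulants of order $m$ under $\langle\cdot\rangle_0$ equals $U\cdot u^{\otimes m}$, with $\|U\|_2^2\le C_mN^{1-m}$. If $u'$ is an independent copy of $u$, then

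$$\overline{(U\cdot u^{\otimes m})^2}=(U\otimes U)\cdot\overline{u^{\otimes2m}}\le\|U\|_2^2\;\Big[\overline{(u\cdot u')^{2m}}\Big]^{1/2}\le C_mN^{1-m/2},\tag{18}$$

where the last step uses (8). Thus every cumulant of order $m\ge3$ tends to zero in probability. The variance $\langle h^2\rangle_0$ is a quadratic form in $u$ with mean $\sigma^2(M)$, and by (9) its variance is $O(1/N)$.

Restoring the term $x_ah$ reweights the law of $u$ by $\langle\cosh h\rangle_0$. By (8) this factor lies between $1$ and $C$. The preceding convergences in probability therefore hold under $\mathbf P$ as well.

Let $\langle\cdot\rangle_i$ be the Gibbs average given all columns except $i$, so that

$$\langle f\rangle_i=\langle fe^{-x_ah}\rangle_0\big/\langle e^{-x_ah}\rangle_0 .$$

For a polynomial $f$ in $x_a,h,k$, expand the exponentials. By (8) the series converge uniformly in $N$ and $u$. By (18) each moment of $(h,k)$ differs by $o(1)$ from that of a centered Gaussian with the same covariance.

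Let $\sigma_i^2$ be the value of $\sigma^2(\cdot)$ for the minor omitting only column $i$, and put $c=\langle hk\rangle_0$. Gaussian integration and (16) give, up to $o(1)$,

$$\langle x_ah\rangle_i=-\sigma_i^2,\qquad\langle x_ak\rangle_i=-c,\qquad\langle hk\rangle_i=c\,(1+\sigma_i^2).$$

More generally, $x_ah$ has asymptotically the moments of a Gaussian of mean $-\sigma_i^2$ and variance $\sigma_i^2$. The unknown $c$ cancels in the combination

$$\big\langle[(1+\sigma_i^2)x_a+h]\,(x_a+k)\big\rangle_i=1+o(1).\tag{19}$$

For Ising spins this identity takes the place of integration by parts.

To use it, let $W'=W-xx^T/N$ and $R=(z-W')^{-1}$. These matrices do not depend on column $i$, and $\|R\|\le1/|z|$. Block inversion and the definition of $h$ give

$$(Rx)_a=R_{aa}(x_a+k),\qquad\lambda(W'x)_a=\lambda(1-1/N)\,x_a+h .$$

Put $\eta=1+\sigma_i^2-\lambda$, multiply (19) by $R_{aa}$ and average over $a$:

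$$\frac1n\big\langle x\cdot(\eta+\lambda W')Rx\big\rangle_i=\frac1n\mathrm{tr}R+o(1).$$

By (9) the brackets may be removed, at the cost of another error $o(1)$. Let $G_N=n^{-1}\mathrm{tr}(z-W)^{-1}$, which differs from $n^{-1}\mathrm{tr}R$ by $O(1/n)$. With $g_i=x\cdot Rx/n\le0$, we obtain

$$(\eta+\lambda z)\,g_i=G_N+\lambda+o(1).\tag{20}$$

The rank-one inversion formula gives

$$\tilde g_i\equiv\frac1n\,x\cdot(z-W)^{-1}x=\frac{g_i}{1-ng_i/N}.$$

Multiply (20) by $(1-ng_i/N)^{-1}=1+n\tilde g_i/N$, which lies in $(0,1]$. The result is linear in $\tilde g_i$. By (16), $\eta$ is independent of $i$ up to $o(1)$, and the average of $\tilde g_i$ over the columns is $zG_N-1$. We conclude that $G=G_N$ satisfies, up to $o(1)$,

$$(zG-1)(\zeta+\lambda z-\alpha G)=G+\lambda,\tag{21}$$

with

$$\zeta=1+\sigma^2(S)-\lambda-\alpha\lambda .\tag{22}$$

Equation (21) is the equation of the spherical model of Ref. [1], with $\zeta$ as Lagrange multiplier. Indeed, the spherical saddle point for the eigenvalue density of $W$ is

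$$2\alpha\,\mathrm P\!\!\int\frac{\rho(t')\,dt'}{t-t'}=\zeta+\lambda t-\frac{1-\alpha}t,\qquad\int t\rho(t)\,dt=1,$$

and integration against $t\rho(t)/(z-t)$ gives (21).

We must still show that (21) determines both $\rho$ and $\zeta$. With probability tending to one, $\zeta$ is bounded and the spectrum of $W$ lies in a fixed compact interval. Also $\mathrm{tr}\,W=n$. Every subsequential limit in law is therefore a pair $(\zeta,\rho)$, where $\rho$ is a compactly supported probability measure on $[0,\infty)$ of mean one. Its transform $G(z)=\int\rho(dt)/(z-t)$ almost surely solves (21) for all rational $z<0$, and hence everywhere off the support.

Set $F(z)=\lambda z^2+\zeta z-1+\alpha-2\alpha zG(z)$. Then (21) becomes

$$F^2=(\lambda z^2+\zeta z-1+\alpha)^2-4\alpha z(\zeta+\lambda+\lambda z).$$

An atom of mass $m_0$ at the origin gives $F(0^-)=-(1-\alpha)-2\alpha m_0$. Since $F(0^-)^2=(1-\alpha)^2$, there is no such atom. As $F$ is locally bounded, $\rho$ has the density $\mathrm{Im}F(t+i0)/(2\pi\alpha t)$ on $t>0$.

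The zeros of odd order of the quartic $F^2$ are branch points of $F$, so they lie in the support. If there were none, the density would vanish. If there were four, it would have opposite signs on the two cuts. Hence there are exactly two, which we write as $t_\pm=(\sqrt{r_1}\pm\sqrt{r_2})^2$ with $r_1\ge r_2>0$. Since $F\sim\lambda z^2$ at infinity, $F=(\lambda z+\gamma)\sqrt{(z-t_-)(z-t_+)}$ for some real $\gamma$, and

$$\rho(t)=\frac{(\lambda t+\gamma)\sqrt{(t_+-t)(t-t_-)}}{2\pi\alpha t},\qquad t_-<t<t_+ .\tag{23}$$

The value of $F(0^-)$, the normalization and the mean give, respectively,

$$\gamma(r_1-r_2)=1-\alpha,\qquad r_2(\lambda r_1+\gamma)=\alpha,\qquad r_1r_2\,[\lambda(r_1+r_2)+\gamma]=\alpha .\tag{24}$$

A negative $\gamma$ would force $r_1=r_2$, and the density would be negative near the origin. The value $\gamma=0$ requires $\alpha=1$, $r_1+r_2=1$ and $r_1r_2=1/\lambda$, so that $\lambda\ge4$. This is the low-temperature branch of the square spherical model [5], and it lies outside (5).

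For $\gamma>0$, the second equation shows that $\tau=\lambda r_1r_2/\alpha$ lies in $(0,1)$. Solving (24) we find

$$\gamma=1-\alpha\tau^2,\qquad r_1=\frac{1-\alpha\tau}\gamma,\qquad r_2=\frac{\alpha(1-\tau)}\gamma .$$

This yields the first equation of (4). That equation determines $\tau$ uniquely, because

$$\frac{d\ln\lambda}{d\tau}=\frac1\tau+\frac{2\sqrt\alpha}{1+\sqrt\alpha\,\tau}+\Big[\frac1{1-\tau}+\frac\alpha{1-\alpha\tau}-\frac{2\sqrt\alpha}{1-\sqrt\alpha\,\tau}\Big]>0 .$$

The bracket is nonnegative by the arithmetic–geometric mean inequality and $(1-\tau)(1-\alpha\tau)\le(1-\sqrt\alpha\,\tau)^2$.

The limit $\rho$ is thus unique, and the eigenvalue distribution converges to it in probability. Its second moment is

$$m_2=\tau\big[(r_1+r_2)^2+r_1r_2\big]+(1-\tau)\,r_1(r_1+r_2)=1+\alpha\epsilon .$$

Since $\epsilon_N=(N/n)(n^{-1}\mathrm{tr}\,W^2-1)$ and (15) excludes large eigenvalues, $\epsilon_N\to\epsilon$ in probability.

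Jensen's inequality gives $Z\ge2^{nN}e^{-\beta nN}$, so $\mathbf P(\epsilon_N>2)\le e^{-\beta nN}$. As $\epsilon_N\le N$ always, the mean of $\epsilon_N$ converges too. Now $-\varphi_N'=\mathbf E\,\epsilon_N$ is decreasing in $\beta$ and lies in $[0,1]$, and (5) remains true when $\beta$ is lowered. Integrating from $\varphi_N(0)=\ln2$ proves *i*.

The expansion of (21) at large $z$ gives $\zeta=1-\lambda m_2$. By (22), $\sigma^2(S)\to\alpha\lambda(1-\epsilon)=4\beta(1-\epsilon)$ in probability. Flipping the spin at $(a,i)$ changes $\beta H$ by $-2x_ah$, whose conditional moments were found above. This proves *ii*.

For *iii*, the number of matrices with $H\le nN\epsilon$ is at most $Ze^{\beta nN\epsilon}$. For the lower bound, take $\beta'>\beta$ still satisfying (5), with limiting energy $\epsilon'$. We have $\epsilon'<\epsilon$, since the limiting energy is monotone, analytic and nonconstant. For any $\omega>0$ and large $N$, at least half of the Gibbs mass at $\beta'$ lies in $\epsilon'-\omega\le\epsilon_N\le\epsilon$. The number of matrices is therefore at least $\frac12Z(\beta')e^{\beta'nN(\epsilon'-\omega)}$. We let $N\to\infty$, then $\omega\to0$ and $\beta'\downarrow\beta$.

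We turn to the crystalline states. Exact Hadamard matrices, used in Ref. [1], exist only for special sizes, but approximate ones suffice (see Ref. [14] for much stronger constructions). By the prime number theorem in arithmetic progressions, there is a prime $\ell\equiv3\pmod4$ with $N\le N'\equiv\ell+1=N+o(N)$. Paley's construction [15] gives a Hadamard matrix of order $N'$. Split its first $n$ rows into blocks $(S,B)$, where $S$ has $N$ columns. Then $SS^T=N'I-BB^T$, and

$$nH\le\|BB^T\|_2^2\le\|B\|^2\|B\|_2^2\le N'\,n\,(N'-N).$$

Thus $H=o(N^2)$. The functions $\varphi_N$ are uniformly Lipschitz on $\beta\ge0$, and all their subsequential limits take values in $[0,\ln2]$.

For $\alpha<1$, the function $\varphi_{sph}$ is analytic for all $\beta>0$. It tends to $-\infty$, because $\lambda\epsilon\to1$ as $\tau\to1$. A bounded function which agrees with it on (5) exceeds it at large $\beta$, and cannot be analytic on $\beta>0$.

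For $\alpha=1$, integration of (4) gives

$$\lambda=\tau(1+\tau)^2,\qquad\varphi_{sph}=\ln2+\tfrac14\big[\tau-\tfrac52\tau^2+\tau^3-2\ln(1+\tau)\big]\qquad(\lambda<4).$$

The analytic continuation of this expression to all $\lambda>0$ is unbounded, so again no limit of $\varphi_N$ is analytic. For $\lambda\ge4$ one has $\varphi_{sph}=\ln2-\frac18-\frac14\ln\lambda$, which is negative for $T<\sqrt e/4\simeq0.412$. This completes the proof of *iv*.

For square matrices, spin softening therefore holds for $T\ge5$ and fails for $T<\sqrt e/4$. The latter value reproduces the estimate of the crystallization temperature in Ref. [1]. We have not located the transition within this range or determined its order. Nor have we treated aging, or the tensor models of Ref. [1].

Closing the gap meets a combinatorial obstacle. The partition function bounds the number of Hadamard matrices from above, and the best bound we know for that number is $2^{(1-c)N^2/2}$, with a small $c>0$ [16]. A proof of spin softening down to the vicinity of $\sqrt e/4$ would reduce the coefficient of $N^2$ almost to zero.
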